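\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}

\def\CC{{\mathcal C}}
\def\CE{{\mathcal E}}
\def\CF{{\mathcal F}}
\def\CM{{\mathcal M}}
\def\CO{{\mathcal O}}
\def\bF{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fn{{\mathfrak n}}
\def\fq{{\mathfrak q}}
\def\one{{\mathbf i}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HHH}{H}
\DeclareMathOperator{\DD}{D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
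\DeclareMathOperator{\Ext}{Ext}
\def\stmodg{\operatorname{\bf stmod}(kG)}
\def\KInj{\operatorname{\bf K}(\operatorname{Inj} kG)}
\def\hgs{\HHH^*(G,k)}
\def\VG{V_G(k)}
\def\VE{V_E(k)}

\title[Hypersurfaces and the trivial module]
{Hypersurfaces and the endomorphism ring of the trivial module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20C20 (primary), 20J06, 18G80, 13D45}

\begin{document}

\begin{abstract}
Let $G$ be a finite group, $k$ a field of characteristic $p>0$, and $A$ the
endomorphism ring of the trivial module in the localization of the stable
category of $kG$-modules at an arbitrary thick tensor ideal. We prove that $A$
is Noetherian if and only if the support of the ideal meets the variety of
each maximal elementary abelian $p$-subgroup in a union of hypersurfaces. The
nilradical of $A$ is always nilpotent. We identify the reduced quotient up to
$p$-th powers, and we decide when $A$ is local with residue field $k$. For
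direct products, and for groups whose elements of order $p$ are central, we
give formulas for the ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $k$ be a field of characteristic $p>0$. Each
thick tensor ideal of $\stmodg$ is the category $\CM_V$ of modules supported
in a specialization closed subset $V$ of $\VG=\Proj\hgs$. Write $\CC_V$ for
the Verdier localization at $\CM_V$, and put $A_V=\End_{\CC_V}(k)$. This
commutative ring acts on all morphism groups of $\CC_V$.

Two kinds of behavior have been observed. If $V$ is the zero set of a
cohomology class $\zeta$, then $A_V$ is the degree zero part of
$\hgs[\zeta^{-1}]$, a finitely generated algebra (Rickard \cite{R}). On the
other hand, Carlson \cite{C1} took $G=H\times C$, with $C$ of order $p$ and
$V$ the point defined by $C$, and described $A_V$ as the nonpositive Tate
cohomology of $H$. This ring is usually not Noetherian. His later paper
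\cite{C2} treats any finite set $V$ of closed points, provided that all
maximal elementary abelian $p$-subgroups of $G$ have rank at least three. Its
conclusion is that $A_V$ is local, with a nilpotent and infinitely generated
maximal ideal.

Here we locate the boundary between the two behaviors, with no hypothesis on
$G$, $k$ or $V$. For an elementary abelian $p$-subgroup $E$, let $V^E$ be the
inverse image of $V$ in the projective space $\VE$. By a \emph{hypersurface}
we mean the zero set of one homogeneous polynomial, so the empty set and the
whole space are included. The main result, Theorem \ref{thm:main}, says that
\[
A_V \text{ is Noetherian} \quad\Longleftrightarrow\quad
\begin{array}{c}
V^E \text{ is a union of hypersurfaces}\\
\text{for every maximal } E .
\end{array}
\]
It also says that the nilradical of $A_V$ is nilpotent, and it describes $A_V$
modulo the nilradical, up to $p$-th powers. From this we get a necessary and
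sufficient condition for $A_V$ to be local with residue field $k$. In
particular, the conclusion of \cite{C2} holds for every nonempty $V$ that has
connected complement and has codimension at least two in each maximal $\VE$.

We also extend the calculation of \cite{C1}. If $G=H\times K$ is any product
of finite group schemes and $V$ is the image of $V_K(k)$, then
\[
A_V\ \cong\ \bigoplus_{n\geq0}\widehat{\HHH}^{-n}(H,k)\otimes\HHH^n(K,k)
\]
as rings. If the elements of order $p$ in $G$ are central, we compute $A_V$
for every $V$ in terms of sheaf cohomology on projective space.

The harder half of the main theorem is to show that a component of $V^E$ of
codimension at least two forces an infinite ascending chain of ideals. The
chain is built from Frobenius powers of a local cohomology class, realized
over the centralizer of $E$ and then transferred to $G$. The classes must have
degree exactly zero, and to arrange this we use integral cohomology. That step
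has no analog for group schemes, and we end with a group scheme for which the
criterion fails. The results on the nilradical do hold for all finite group
schemes.

\section{Preliminaries} \label{sec:prelim}

Unless we say otherwise, $G$ is a finite group scheme over $k$. Let $R$ be the
even degree part of $\hgs$. It is a finitely generated algebra, and $\hgs$ is
a finite $R$-module \cite{FS}. We assume that $\VG=\Proj R$ is not empty. By
prime avoidance, every closed subset is the zero set $V(f_1,\dots,f_m)$ of
$m=\dim R$ homogeneous elements of positive degree. For the classification of
thick tensor ideals see \cite{BCR,BIKP}. Throughout, $V$ is a specialization
closed subset of $\VG$ and $U$ is its complement.

We work in the homotopy category $\KInj$ of complexes of injective modules;
see \cite{Kr,BK,BIK}. Its tensor unit is an injective resolution $\one$ of
$k$. Its compact objects form the bounded derived category of finitely
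generated modules, and the quotient by the perfect complexes is $\stmodg$. If
$Y$ is a bounded complex of finitely generated modules and $X$ is in $\KInj$,
then $\Hom_{kG}(Y,X)$ computes the morphisms to $X$ from the compact object
corresponding to $Y$. In particular $\HHH^*(G,X)=\Hom^*(\one,X)$ is the
cohomology of the fixed point complex $X^G$.

Call an object \emph{torsion} if it lies in the localizing subcategory
generated by the compact objects with support in $V$, the perfect complexes
included. Call it \emph{local} if it receives no nonzero map from a torsion
object. There is a unique triangle
\[
\CE_V\longrightarrow \one\longrightarrow \CF_V\longrightarrow
\]
with $\CE_V$ torsion and $\CF_V$ local \cite{R,BF}. An object $X$ is torsion
exactly when $\CF_V\otimes X=0$, and local exactly when $\CE_V\otimes X=0$. By
Neeman's localization theorem \cite{N},
\[
A_V^*:=\bigoplus_{n\in\bZ}\Hom_{\CC_V}(k,\Omega^{-n}k)\ \cong\
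\End^*(\CF_V)\ \cong\ \HHH^*(G,\CF_V).
\]
This is a graded-commutative algebra over $\hgs$, with $A_V^0=A_V$. We use the
following standard facts from the same references.
\begin{enumerate}
\item $A_V^*$ is the direct limit of the $A_{V'}^*$, for $V'\subseteq V$ closed.
\item $A^*_{V(f)}=\hgs[f^{-1}]$, and $A^*_\emptyset=\widehat{\HHH}^*(G,k)$.
\item $\CE_V\otimes\CE_{V'}\cong\CE_{V\cap V'}$ and
$\CF_V\otimes\CF_{V'}\cong\CF_{V\cup V'}$. The Mayer--Vietoris sequence
$A_{V\cap V'}\to A_V\oplus A_{V'}\to A_{V\cup V'}$ is exact.
\item The restriction of $\CF_V$ to a subgroup is the idempotent associated to
the inverse image of $V$.
\end{enumerate}

For a graded $R$-module $M$, put
\[
\DD_V^s(M)=\varinjlim_{V'\subseteq V\text{ closed}}\ \bigoplus_{t\in\bZ}
\HHH^s\bigl(\VG\setminus V',\widetilde{M(t)}\bigr),
\]
and write $\DD^s_V(M)^t$ for the part of degree $t$. If $V=V(f_1,\dots,f_m)$,
this is the cohomology of the \v Cech complex
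$\bigoplus M_{f_i}\to\bigoplus M_{f_if_j}\to\cdots$. So it vanishes for
$s\geq\dim R$. For $s>0$ it is the local cohomology module $\HHH_V^{s+1}(M)$,
where the irrelevant ideal is added to the support. The kernel and cokernel of
$M\to\DD^0_V(M)$ are $\HHH^0_V(M)$ and $\HHH^1_V(M)$. We use the same notation
over other graded rings. The modules do not change when the base ring is
replaced by a finite extension and $V$ by its inverse image.

Suppose that $G$ is a finite group. For an elementary abelian $p$-subgroup
$E$, let $P_E$ be the polynomial ring $\HHH^*(E,k)$ modulo nilpotents.
Quillen's theorem \cite{Q} says that $R\to\varprojlim_E P_E$ has nilpotent
kernel, and that every homogeneous element of the target has a $p^e$-th power
in the image, for some $e$. The limit is over inclusions and conjugations.
Moreover, $\VG$ is the colimit of the sets $\VE$, and its irreducible
components are the images of the $\VE$ with $E$ maximal.

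\section{Resolution complexes} \label{sec:resol}

We need a model for $\CF_V$ on which cocycles can be written down. Let
$\zeta_1,\dots,\zeta_n\in R$ be homogeneous of positive degree. Let $P$ be the
graded polynomial ring on symbols $\zeta_1,\dots,\zeta_n$, with its map to
$R$. For each $j$, choose an injective resolution $I_j$ of $k$ and a chain map
$\varphi_j:I_j\to I_j$ representing $\zeta_j$. Then
$I=I_1\otimes\dots\otimes I_n$ is an injective resolution of $k$ on which the
$\varphi_j$ commute. (Using one tensor factor for each class is a device
familiar from \cite{BC1}.) Thus $P$ acts on $I$ by chain maps. Any injective
resolution with such an action would serve as well.

For a complex $F$ of projective, evenly graded $P$-modules, let
\[
\Phi(F)=F\otimes_PI,
\]
totalized with direct sums. This is a complex of injective $kG$-modules. Since
$P$ has finite global dimension, $\Phi$ is an exact functor from the derived
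category of evenly graded $P$-modules to $\KInj$. It preserves direct sums and
takes $P$ to $\one$.

Let $W\subseteq\Proj P$ be specialization closed. Its \emph{pullback} is the
set $V$ of points of $\VG$ whose contraction to $P$ is in $W$ or is the
irrelevant ideal. Consider the local cohomology triangle
${\rm R}\Gamma_WP\to P\to F_W\to$. We take $F_W$ to be a bounded complex of
projective modules. Then $\HHH^s(F_W\otimes_PM)=\DD^s_W(M)$ for every graded
$P$-module $M$.

\begin{prop} \label{prop:model}
If $V$ is the pullback of $W$, then $I\to\Phi(F_W)$ is isomorphic to
$\one\to\CF_V$. There is a spectral sequence, natural in $W$, with finitely
many nonzero columns and
\[
E_2^{s,t}=\DD_W^s(\hgs)^t\ \Longrightarrow\ A_V^{s+t}.
\]
\end{prop}

\begin{proof}
The complex ${\rm R}\Gamma_WP$ is in the localizing subcategory generated by
twists of Koszul complexes $K(f_1,\dots,f_m)$ with
$V(f_1,\dots,f_m)\subseteq W$. For each $i$, the object
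$\Phi(K(f_1,\dots,f_m))$ is finitely built from the cone of $f_i$ on $\one$.
Hence it is compact with support in $V$. So $\Phi({\rm R}\Gamma_WP)$ is
torsion.

Let $Y$ be a bounded complex of finitely generated modules. Then
\[
\Hom_{kG}(Y,\Phi(F_W))=F_W\otimes_P\Hom_{kG}(Y,I).
\]
Filtering by the cohomological degree in $F_W$ gives a spectral sequence that
converges to the cohomology of this complex, with
$E_2^{s,*}=\DD^s_W(\Ext^*_{kG}(Y,k))$. If $Y$ has support in $V$, then
$\Ext^*_{kG}(Y,k)$ is a $W$-torsion $P$-module, so $E_2=0$. Thus $\Phi(F_W)$
is local, which proves the first statement. The second is the case $Y=k$.
\end{proof}

If the $\zeta_j$ generate $R$, then every $V$ is a pullback and
$E_2^{s,t}=\DD^s_V(\hgs)^t$. This is a version of the spectral sequences of
Greenlees \cite{G} and Benson \cite{B}; see also \cite{BG}.

\section{Two calculations} \label{sec:calc}

We regard $\DD_W^*(P)$ as a ring under cup product, with $\DD^s_W(P)^t$ in
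degree $s+t$.

\begin{thm} \label{thm:flat}
Suppose that $\zeta_1,\dots,\zeta_n$ is a regular sequence in $\hgs$, and that
$V$ is the pullback of $W\subseteq\Proj P$. Then there is an isomorphism of
graded $\hgs$-algebras
\[
\DD_W^*(P)\otimes_P\hgs\ \cong\ A_V^* .
\]
It sends $\alpha\otimes y$ to the class of
$\tilde\alpha\otimes\tilde y\in F_W\otimes_PI^G$, where $\tilde\alpha$ and
$\tilde y$ are representing cocycles.
\end{thm}

\begin{proof}
The graded endomorphism ring of $F_W$ is $\DD^*_W(P)$. So $\Phi$ gives a
homomorphism of $P$-algebras $\DD^*_W(P)\to\End^*(\CF_V)=A_V^*$. As $A_V^*$ is
graded-commutative, this extends to a ring homomorphism on the tensor product,
which is given on cocycles by the stated formula.

The sequence is regular, so $\hgs$ is a free $P$-module. Choosing cocycles for
a basis gives a $P$-linear quasi-isomorphism $\hgs\to I^G$. It remains a
quasi-isomorphism after tensoring with the bounded complex of projectives
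$F_W$. Hence the homomorphism is bijective.
\end{proof}

For example, if $V=V(\zeta_1,\dots,\zeta_n)$ and $n\geq2$, then $A_V^*$ is the
extension of $\hgs$ by a square zero ideal, which is a shift of the top local
cohomology module $\HHH^n_{(\zeta_1,\dots,\zeta_n)}(\hgs)$. If $G$ is a finite
group whose elements of order $p$ are central, then the $\zeta_j$ can be
chosen so that \emph{every} $V$ is a pullback. This is shown at the start of
the proof of Proposition \ref{prop:nonnoeth}.

\begin{thm} \label{thm:product}
Let $G=H_1\times\dots\times H_t\times K$ be a product of finite group schemes.
Let $V_i\subseteq\VG$ be the zero set of $\HHH^{>0}(H_i,k)$, and let
$V=V_1\cup\dots\cup V_t$. Then, as graded rings,
\[
A_V^*\cong\widehat{\HHH}^*(H_1,k)\otimes\dots\otimes
\widehat{\HHH}^*(H_t,k)\otimes\HHH^*(K,k).
\]
\end{thm}

\begin{proof}
Let $T_i$ be the idempotent $\CF_\emptyset$ for $H_i$. Apply Proposition
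\ref{prop:model} with $W=\emptyset$ to generators of the even cohomology of
$H_i$, first for $H_i$ and then for $G$. For $G$, use the tensor product of
the resolution $I$ for $H_i$ with injective resolutions of $k$ for the other
factors. This shows that $\CF_{V_i}$ is the external tensor product of $T_i$
with those resolutions. Hence $\CF_V=\bigotimes_i\CF_{V_i}$ is the external
tensor product of $T_1,\dots,T_t$ and an injective resolution of $k$ over $K$.
Its fixed point complex is the tensor product of the fixed point complexes.
The K\"unneth isomorphism is multiplicative because it is given by the
external product of endomorphisms.
\end{proof}

For $t=1$, the set $V$ is the image of $V_K(k)$, and we get the formula of the
introduction. If $K$ is cyclic of order $p$, then each $\HHH^n(K,k)$ has
dimension one. For $p=2$ the result is the ring
$\widehat{\HHH}^{\leq0}(H_1,k)$ of \cite[Theorem 7.1]{C1}. For odd $p$ it is
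that ring with the products of two classes of odd degree set equal to zero.
The same modification appears in \cite[Section 5]{C3} for the endomorphisms of
the other idempotent module.

\section{The nilradical} \label{sec:nil}

Let $R\to B$ be a homomorphism to a reduced commutative graded algebra. Assume
that the $\nu$-th power of its kernel is zero, and that each homogeneous
element of $B$ has a $p^e$-th power in the image, for some $e$. One may take
$B$ to be $R$ modulo nilpotents or, if $G$ is a finite group,
$B=\varprojlim_EP_E$. Put $B_V=\DD^0_V(B)^0$, a reduced ring.

For $V=V(f_1,\dots,f_m)$, the maps
$A_V\to A_{V(f_i)}=(R_{f_i})^0\to(B_{f_i})^0$ define a ring homomorphism
$\rho:A_V\to B_V$. It is natural in $V$, so by taking limits it is defined for
all $V$. The next proof is a Mayer--Vietoris argument of a kind that is
standard in tensor triangular geometry.

\begin{prop} \label{prop:fiso}
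The kernel of $\rho$ is the nilradical $\fn$ of $A_V$, and
$\fn^{\nu\dim R}=0$. Every element of $B_V$ has a $p^e$-th power in the image
of $\rho$, for some $e$.
\end{prop}

\begin{proof}
The bound does not depend on $V$, so we may assume that
$V=V(f_1,\dots,f_m)$ with $m=\dim R$. Suppose that $x_i\in A_V$ maps to zero
in $A_{V(f_i)}$ for $i=1,\dots,m$. Then $x_i:\one\to\CF_V$ lifts to
$\CE_{V(f_i)}\otimes\CF_V$. So $x_1\cdots x_m$ factors through
\[
\CE_{V(f_1)}\otimes\dots\otimes\CE_{V(f_m)}\otimes\CF_V\cong\CE_V\otimes\CF_V=0.
\]
The ideal $(\ker\rho)^\nu$ maps to zero in each $A_{V(f_i)}$. Therefore
$(\ker\rho)^{\nu m}=0$. Since $B_V$ is reduced, $\ker\rho=\fn$.

We prove the last statement by induction on the number $m$ of equations, the
case $m=1$ being clear. Let $V'=V(f_1,\dots,f_{m-1})$, $V''=V(f_m)$ and
$b\in B_V$. By induction, some power $b^{p^e}$ has images in $B_{V'}$ and
$B_{V''}$ that lift to $a'\in A_{V'}$ and $a''\in A_{V''}$. The difference of
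$a'$ and $a''$ in $A_{V'\cup V''}$ is in the kernel of $\rho$, hence is
nilpotent. After increasing $e$, we may assume that it is zero. Then $a'$ and
$a''$ come from an element $a\in A_V$, and $\rho(a)=b^{p^e}$.
\end{proof}

\begin{cor} \label{cor:schemes}
Let $G$ be a finite group scheme. Suppose that $V$ is closed and has
codimension at least two in each irreducible component of $\VG$ that it meets.
Then $A_V$ is a finite product of local rings with nilpotent maximal ideals,
one for each connected component of $U$.
\end{cor}

\begin{proof}
Take $B$ to be $R$ modulo nilpotents. A regular function on $U$ extends over
the normalization of each irreducible component of $\VG$, and these
normalizations are projective. So $B_V$ is finite dimensional. It is therefore
a product of fields indexed by the connected components of $U$. By
Proposition \ref{prop:fiso}, $A_V/\fn$ is a subalgebra of $B_V$ containing all
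of its idempotents. Idempotents lift modulo $\fn$.
\end{proof}

For the rest of the section $G$ is a finite group and $B=\varprojlim_EP_E$.
Then $B_V=\varprojlim_E\CO_E$, where $\CO_E=\DD^0_V(P_E)^0$. If $V^E=\VE$,
this ring is zero. Otherwise, by unique factorization,
\begin{equation} \label{eq:OE}
\CO_E=\{\,g/f \mid f,g\in P_E\text{ homogeneous of equal degree},\
V(f)\subseteq V^E\,\}.
\end{equation}
Say that $V$ is \emph{divisorial at} $E$ if $V^E$ is a proper subset of $\VE$
that contains a nonempty hypersurface.

\begin{prop} \label{prop:local}
If $V$ is divisorial at no maximal $E$, then $A_V/\fn$ is a product of copies
of $k$, one for each connected component of $U$. If $V$ is divisorial at some
maximal $E$, then $A_V/\fn$ contains an element transcendental over $k$. If in
addition $V$ is closed, then $A_V$ is not local.
\end{prop}

\begin{proof}
In the first case, $\CO_E$ is $k$ or zero for each maximal $E$. So an element
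of $B_V$ is a compatible family of constants, one for each $E$ with
$V^E\neq\VE$. As $\VG$ is the colimit of the $\VE$, such a family is the same
as a function $U\to k$ that is constant on the intersection of $U$ with each
irreducible component of $\VG$. These intersections are closed in $U$ and are
irreducible or empty. Thus $B_V$ is the ring of locally constant functions on
$U$. It is spanned by idempotents, so $\rho$ is surjective.

Now let $V$ be divisorial at a maximal $E$. Then $E$ has rank at least two.
Choose a form $f\in P_E$ of degree $\ell>0$ with $V(f)\subseteq V^E$.
Replacing $f$ by the product of its conjugates, we may assume that it is
invariant under $N_G(E)$. Let $\delta\in P_E$ be the product of the nonzero
linear forms over $\bF_p$. It is invariant and vanishes on every proper
subgroup of $E$. For an invariant form $g$, the element
\[
\psi_g=(\delta g)^\ell/f^{\deg(\delta g)}\in\CO_E
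\]
is invariant and restricts to zero on proper subgroups. The invariant ring has
dimension at least two, so it contains forms $g,g'$ of equal degree with
nonconstant ratio. Then one of $\psi_g,\psi_{g'}$ is nonconstant; call it
$\psi$. Since $E$ is maximal, we get an element of $B_V$ by taking the
conjugates of $\psi$ at the conjugates of $E$ and zero at all other subgroups.
Some power of this element is $\rho(a)$ for an $a\in A_V$, and $a$ is
transcendental modulo $\fn$.

If $V$ is closed, then $a$ gives a nonconstant function on the open set
$\VE\setminus V^E$. Its image contains two distinct closed points of the
affine line, with minimal polynomials $g_1$ and $g_2$. Then $g_1(a)$ and
$g_2(a)$ are nonunits that generate the unit ideal.
\end{proof}

\section{Unions of hypersurfaces} \label{sec:noeth}

In this section and the next, $G$ is a finite group.

\begin{prop} \label{prop:noeth}
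Suppose that $V^E$ is a union of hypersurfaces for every maximal $E$. Then
$A_V$ is Noetherian. If $V$ is closed, then $A_V$ is a finitely generated
$k$-algebra.
\end{prop}

\begin{proof}
Let $\fa_1$ be the intersection of those minimal primes of $R$ whose
components meet $V$, and let $\fa_0$ be the intersection of the others. Choose
$n$ with $\fa_0^n\fa_1^n=0$, and put $R'=R/\fa_1^n$.

\emph{Step 1. For $s>0$, the functor $\DD^s_V$ vanishes on graded
$R'$-modules.} We use Gruson's argument for descent along a module of full
support. Let $E$ be maximal with $V^E\neq\emptyset$. Every closed subset of
$V^E$ lies in a nonempty hypersurface contained in $V^E$. The complement of
such a hypersurface is affine, so $\DD^s_V(P_E)=0$ for $s>0$. The direct sum
$M_0$ of these $P_E$ is a finite $R'$-module with full support.

If the claim fails, let $s>0$ be the largest degree in which it fails. Then
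$\DD^s_V$ is right exact on $R'$-modules and commutes with sums and shifts.
So $\DD^s_V(M)=N\otimes_{R'}M$, where $N=\DD^s_V(R')\neq0$. In particular
$N\otimes_{R'}M_0=0$. Choose a homogeneous ideal $\fb$ of $R'$ that is maximal
subject to $\fb N\neq N$. It is prime. The module $M_0/\fb M_0$ has positive
rank over $R'/\fb$, so it maps onto a shift of $\fc/\fb$ for some homogeneous
ideal $\fc\supsetneq\fb$. Then $N\otimes_{R'}\fc/\fb=0$, whence $\fc N=\fb N$.
But $\fc N=N$ by maximality, a contradiction.

\emph{Step 2. Let $T=\DD^0_V(R')$. Then $T^0$ is Noetherian, and it is
finitely generated if $V$ is closed.} By Step 1, $\DD^0_V$ is exact on
$R'$-modules, so $\DD^0_V(M)=T\otimes_{R'}M$. Let $\fb$ be a homogeneous ideal
of $T$ and $\fb'$ its inverse image in $R'$. For homogeneous $b\in\fb$, there
is a homogeneous ideal $\fc\subseteq R'$ with $V(\fc)\subseteq V$ such that
$\fc b$ lies in the image of $R'$. Now $T/\fc T=\DD^0_V(R'/\fc)=0$. Hence
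$b\in\fc bT\subseteq\fb'T$. So $\fb=\fb'T$ is finitely generated. Every ideal
of $T^0$ is the degree zero part of its extension to $T$, and therefore $T^0$
is Noetherian. If $V$ is closed, then $\Proj R'\setminus V$ is affine by
Step 1 and Serre's criterion, and $T^0$ is its coordinate ring.

\emph{Step 3.} Let $M$ be a finite graded $R$-module. The support of
$\fa_1^nM$ in $\VG$ is disjoint from $V$. Hence $\DD^s_V(\fa_1^nM)^t$ is the
cohomology of a coherent sheaf on the projective scheme $\VG$, and is finite
dimensional for all $s$ and $t$. Together with Step 1, this shows that
$\DD^s_V(M)^t$ is finite dimensional for $s>0$. It also shows that
$\DD^0_V(R)^0\to T^0$ has finite dimensional kernel and cokernel.

By the spectral sequence of Proposition \ref{prop:model}, the edge map
$A_V\to\DD^0_V(R)^0$ also has finite dimensional kernel and cokernel. It is a
ring homomorphism: by naturality, for closed $V$ it is given by the maps
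$A_V\to(R_f)^0$ with $V\subseteq V(f)$, and the general case is a direct
limit. So we have a ring homomorphism $A_V\to T^0$ with finite dimensional
kernel and cokernel. Its image is Noetherian by the Eakin--Nagata theorem, and
is finitely generated for closed $V$ by the Artin--Tate lemma. Both properties
pass to an extension by a finite dimensional ideal.
\end{proof}

\section{Components of higher codimension} \label{sec:codim}

The converse of Proposition \ref{prop:noeth} requires three lemmas. The first
is the one that controls degrees.

\begin{lemma} \label{lem:degree}
Let $J$ be a finite group. Suppose that
$\theta_1,\dots,\theta_s\in\HHH^n(J,\bF_p)$ is a regular sequence, with $n>0$
even. Then $\HHH^t(J,\bF_p)\neq0$ for some $t\equiv-s\pmod n$.
\end{lemma}

\begin{proof}
The differentials in the Bockstein spectral sequence are derivations, and only
finitely many are nonzero. So a large $p^e$-th power of a class of even degree
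is the reduction of an integral class. Replacing the $\theta_i$ by such
powers, and $n$ by a multiple, we may assume that $\theta_i$ lifts to
$\hat\theta_i\in\HHH^n(J,\bZ)$.

In the derived category of $\bZ J$, let $K$ be the tensor product of the cones
of the maps $\hat\theta_i:\Sigma^{-n}\bZ\to\bZ$. The $\hat\theta_i$ are
torsion classes. So the long exact sequences show that
$\HHH^*(J,K)\otimes\bQ$ has Poincar\'e polynomial $(1+x^{n-1})^s$. Thus, for
$t=s(n-1)$, the finitely generated group $\HHH^t(J,K)$ has positive rank. By
universal coefficients, $\HHH^t(J,K\otimes^{\rm L}\bF_p)\neq0$. On the other
hand, regularity gives
\[
\HHH^*(J,K\otimes^{\rm L}\bF_p)\cong\HHH^*(J,\bF_p)/(\theta_1,\dots,\theta_s).
\qedhere
\]
\end{proof}

In the next two lemmas, $P$ is a polynomial ring over $k$ in $r$ variables of
degree one. For a power $q$ of $p$, let $\fq^{[q]}$ be the ideal generated by
the $q$-th powers of the elements of $\fq$. It is known that the graded pieces
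of the first nonzero local cohomology module of $P$ are infinite dimensional
(see \cite{Pu}). We need control of the annihilators.

\begin{lemma} \label{lem:frob}
Let $W\subseteq\Proj P$ be specialization closed, and let $\fq$ be a prime
that is minimal in $W$ and has height $c\geq2$. Fix an integer $j$. For every
sufficiently large power $q$ of $p$, there is an element
$\alpha_q\in\DD^{c-1}_W(P)$ of degree $j$ whose annihilator contains
$\fq^{[q]}$ and is contained in $\fq^qP_\fq$.
\end{lemma}

\begin{proof}
If $\fa\subseteq\fb$ are ideals of height $c$ in a polynomial ring $P$, then
$\Ext^{c-1}_P(\fb/\fa,P)=0$. Hence
\begin{equation} \label{eq:inj}
\Ext^c_P(P/\fb,P)\longrightarrow\Ext^c_P(P/\fa,P)\quad\text{is injective.}
\end{equation}

We claim that $\Ext^c_P(P/\fq,P)$ has a nonzero element $\alpha$ of degree
$-c$. To see this we may extend scalars to the algebraic closure and, by
\eqref{eq:inj}, replace the extension of $\fq$ by one of its minimal primes.
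Then $r-c$ general linear forms generate a polynomial subring $S$ of $P/\fq$,
over which $P/\fq$ is finite and generically separable. The trace
$P/\fq\to S$ is nonzero of degree zero. The claim follows from the two
descriptions of the canonical module,
\[
\Ext^c_P(P/\fq,P(-r))\cong\Hom_S(P/\fq,S(c-r)).
\]

The only associated prime of $\Ext^c_P(P/\fq,P)$ is $\fq$, so $\alpha$ has
annihilator $\fq$. The Frobenius map of $P$ is flat. So base change along its
$q$-th power version takes $\alpha$ to an element of
$\Ext^c_P(P/\fq^{[q]},P)$ with degree $-cq$ and annihilator $\fq^{[q]}$. By
\eqref{eq:inj}, this module embeds in $\HHH^c_\fq(P)$. Choose a variable
$x\notin\fq$ and assume that $cq+j\geq0$. Multiply the element by $x^{cq+j}$,
and let $\alpha_q$ be the image of the product in
$\HHH^c_W(P)=\DD^{c-1}_W(P)$. Since $\fq$ is minimal in $W$, the map
$\HHH^c_\fq(P)\to\HHH^c_W(P)$ becomes an isomorphism after localizing at
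$\fq$. So the annihilator of $\alpha_q$ localizes to
$\fq^{[q]}P_\fq\subseteq\fq^qP_\fq$.
\end{proof}

\begin{lemma} \label{lem:galois}
Let $\Gamma\subseteq{\rm GL}_r(\bF_p)$ act linearly on $P$, and let $\Gamma_0$
be the subgroup of scalars in $\Gamma$. There are forms $\varepsilon\neq0$,
$b_i$ and $b_i'$, all of one degree divisible by $p-1$, such that
\[
\sum_i b_i\,w(b_i')=
\begin{cases}\varepsilon^2&\text{ if } w\in\Gamma_0,\\
0&\text{ if } w\in\Gamma\setminus\Gamma_0.\end{cases}
\]
\end{lemma}

\begin{proof}
The group $\Gamma/\Gamma_0$ acts faithfully on the function field of
$\Proj P$. Distinct automorphisms of a field are linearly independent. So
there are rational functions $c_i,c_i'$ such that $\sum c_i\,w(c_i')$ is $1$
for $w\in\Gamma_0$ and $0$ otherwise. Let $\varepsilon$ be a
$\Gamma$-invariant common denominator of degree divisible by $p-1$. Put
$b_i=\varepsilon c_i$ and $b_i'=\varepsilon c_i'$.
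\end{proof}

\begin{prop} \label{prop:nonnoeth}
Suppose that $E$ is a maximal elementary abelian $p$-subgroup of $G$ and that
$V^E$ is not a union of hypersurfaces. Then there is a homogeneous $h\in R$
for which the ascending chain of ideals
$\{a\in A_V\mid h^ma=0\text{ in }A_V^*\}$, $m\geq1$, does not stabilize.
\end{prop}

\begin{proof}
Let $r$ be the rank of $E$, and put $L=C_G(E)$ and $N=N_G(E)$. Let $L^+$ be
the subgroup of elements of $N$ that act on $E$ by scalars. The order of
$L^+/L$ divides $p-1$.

\emph{Step 1. Parameters for $L$.} By maximality, every element of order $p$
in $L$ lies in the central subgroup $E$. Let $x_1,\dots,x_r\in\HHH^2(E,\bF_p)$
be the Bocksteins of a basis of $\HHH^1(E,\bF_p)$. By Quillen's theorem there
are classes $\zeta_1,\dots,\zeta_r\in\HHH^d(L,\bF_p)$ with
$\res_{L,E}\zeta_i=x_i^{p^e}$, where $d=2p^e$. Such lifts are unique modulo
nilpotents. So after replacing them by a large $p$-power, we may assume that
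their $\bF_p$-span is stable under $N$ and is isomorphic to $\HHH^1(E,\bF_p)$.
Then $L^+$ acts on the span through a character $\chi$ with kernel $L$.

A sequence that restricts to a regular sequence on a central elementary
abelian subgroup is regular; this is Duflot's theorem \cite{Du} in the form
given in \cite{BH}. Thus $\HHH^*(L,k)$ is free over
$P=k[\zeta_1,\dots,\zeta_r]$. Every homogeneous element of $\HHH^*(L,k)$ has a
$p$-power in $P$. So $\VE\to V_L(k)\to\Proj P$ are homeomorphisms, and Theorem
\ref{thm:flat} applies to every specialization closed subset of $V_L(k)$. Let
$W\subseteq\Proj P$ correspond to $V^E$. Then
\begin{equation} \label{eq:L}
\HHH^*(L,\CF_V)\cong\DD^*_W(P)\otimes_P\HHH^*(L,k).
\end{equation}
We write $\deg$ for the polynomial degree, in which $\deg\zeta_i=1$.

By hypothesis, $W$ has a minimal prime $\fq$ of height $c$ with $2\leq c<r$.
The domain $P_E$ is integral over the image of $R$. So the nonzero prime of
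$P_E$ corresponding to $\fq$ contains a nonzero homogeneous element of that
image. Taking a $p$-power of a preimage, we get a homogeneous $h\in R$ such
that $\res_{G,L}h$ is a nonzero element of $\fq\subset P$.

\emph{Step 2. The action of $L^+$.} We claim that in \eqref{eq:L}, the class
$\alpha\otimes y$ is fixed by $L^+$ if $y\in\HHH^*(L^+,k)$ and $\deg\alpha$ is
divisible by $p-1$.

In the construction of Section \ref{sec:resol}, take the $I_j$ to be injective
resolutions over $kL^+$. The group $L^+/L$ acts on $\Hom_{kL}(I_j,I_j)$ and
has order prime to $p$. So we can choose $\varphi_j$ with
$g\varphi_jg^{-1}=\chi(g)\varphi_j$ for $g\in L^+$. Choose $F_W$ with all
internal degrees divisible by $d$, and let $L^+$ act on $F_W\otimes_PI$ by
\[
g(u\otimes v)=\chi(g)^{\deg u}\,u\otimes gv .
\]
This makes $I\to\Phi(F_W)$ a map of complexes of injective $kL^+$-modules. The
property of being torsion, or local, is the vanishing of a tensor product. It
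can be tested on $L$, whose index is prime to $p$. Hence $\Phi(F_W)$ is
isomorphic to the restriction of $\CF_V$ to $L^+$, compatibly with the maps
from $\one$. The class $\alpha\otimes y$ is represented by
$\tilde\alpha\otimes\tilde y$ with $\tilde y\in I^{L^+}$, and this cocycle is
fixed. That proves the claim.

\emph{Step 3. Elements of degree zero.} The classes $\zeta_i^{p-1}$ lie in
$\HHH^*(L^+,\bF_p)=\HHH^*(L,\bF_p)^{L^+}$. They form a regular sequence there,
because this ring is a direct summand of $\HHH^*(L,\bF_p)$ as a module over
itself. Apply Lemma \ref{lem:degree} to the first $c-1$ of them. We obtain
\[
0\neq y\in\HHH^t(L^+,k)\subseteq\HHH^t(L,k),\qquad
t\equiv1-c\pmod{(p-1)d}.
\]
Apply Lemma \ref{lem:galois} to $\Gamma=N/L$, for which $\Gamma_0=L^+/L$. The
integer
\[
j=-\deg\varepsilon-(t+c-1)/d
\]
is divisible by $p-1$. For large $q$, let $\alpha_q$ be the element of
polynomial degree $j$ given by Lemma \ref{lem:frob}, and put
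$a_q=\alpha_q\otimes y\in\HHH^*(L,\CF_V)$. By Step 2 it is fixed by $L^+$. The
cohomological degree of $b_i'a_q$ is $d\deg\varepsilon+(c-1)+dj+t=0$. So
\[
u_{i,q}=\tr_L^G(b_i'a_q)\in\HHH^0(G,\CF_V)=A_V .
\]
Since $(\res_{G,L}h)^q\in\fq^{[q]}$, Frobenius reciprocity gives
$h^qu_{i,q}=0$.

\emph{Step 4. No fixed power of $h$ kills all of the $u_{i,q}$.} Consider the
product of the nonzero $\bF_p$-linear combinations of the $\zeta_i$. It
vanishes on every proper subgroup of $E$. By Quillen's theorem, some power
$\delta\in P$ of it restricts to zero on every subgroup of $L$ that does not
contain $E$. Thus $\delta$ annihilates all transfers from such subgroups.

If $g\in G$ and $E\subseteq gLg^{-1}$, then $E=gEg^{-1}$, because $gEg^{-1}$
contains all elements of order $p$ in $gLg^{-1}$. So the Mackey formula gives,
for $a\in\HHH^*(L,\CF_V)$,
\[
\delta\,\res_{G,L}\tr_L^G(a)=\delta\sum_{w\in N/L}w(a).
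\]
From Lemma \ref{lem:galois} and the invariance of $a_q$, we conclude that
\[
\sum_i\delta\,b_i\res_{G,L}(u_{i,q})
=\delta\sum_{w\in N/L}\Bigl(\sum_ib_i\,w(b_i')\Bigr)w(a_q)
=|L^+:L|\,\delta\varepsilon^2a_q .
\]

Suppose that $h^mu_{i,q}=0$ for all $i$ and $q$. Then the nonzero polynomial
$f=\delta\varepsilon^2(\res_{G,L}h)^m$ annihilates every
$\alpha_q\otimes y$. Let $y_1\in P$ be a nonzero coordinate of $y$ with respect
to a $P$-basis of $\HHH^*(L,k)$. By \eqref{eq:L}, $fy_1\alpha_q=0$. Hence
$fy_1\in\fq^qP_\fq$ for all large $q$, which contradicts Krull's intersection
theorem. By Step 3 each $u_{i,q}$ belongs to some ideal of the chain, so the
chain does not stabilize.
\end{proof}

\section{The endomorphism ring of the trivial module} \label{sec:endo}

\begin{thm} \label{thm:main}
Let $G$ be a finite group and $k$ a field whose characteristic $p$ divides
$|G|$. Let $V$ be any specialization closed subset of $\VG$, with complement
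$U$, and let $A_V=\End_{\CC_V}(k)$.
\begin{enumerate}
\item $A_V$ is Noetherian if and only if $V^E$ is a union of hypersurfaces for
every maximal elementary abelian $p$-subgroup $E$. For closed $V$, this holds
if and only if $A_V$ is a finitely generated $k$-algebra.
\item The nilradical $\fn$ of $A_V$ is nilpotent, with a bound depending only
on $G$ and $p$. The ring $A_V/\fn$ embeds in $\varprojlim_E\CO_E$, where
$\CO_E$ is as in \eqref{eq:OE}. The image contains a $p$-power of every
element.
\item $A_V/\fn=k$ if and only if $U$ is nonempty and connected and $V$ is
divisorial at no maximal $E$. For closed $V$, this holds if and only if $A_V$
is local.
\item If the conditions in {\rm(3)} hold and $V\neq\emptyset$, then the
nilpotent maximal ideal of $A_V$ is not finitely generated.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Propositions \ref{prop:noeth} and \ref{prop:nonnoeth}. Part (2) is
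Proposition \ref{prop:fiso} for $B=\varprojlim_EP_E$; here $\nu$ and $\dim R$
depend only on $G$ and $p$. Part (3) is Proposition \ref{prop:local}.

For (4), suppose that $\fn$ is finitely generated. Then $A_V$ is finite
dimensional. By (1), $V^E$ is a union of hypersurfaces for every maximal $E$.
As $V$ is not divisorial at $E$, the set $V^E$ is empty or is all of $\VE$.
Fix a central subgroup of order $p$ in a Sylow $p$-subgroup. Every maximal $E$
contains a conjugate of it, so the irreducible components of $\VG$ have a
point in common. It follows that $V=\emptyset$ or $V=\VG$. Both cases are
excluded.
\end{proof}

In the situation of \cite{C2}, the set $V$ is divisorial at no maximal $E$.
The complement is connected by the argument of Alperin used in
\cite[Section 5]{C2}. We finish with two examples showing that other features
of that situation do not persist, and a remark on group schemes.

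\begin{exm}
The connectedness hypothesis is needed. Let $p=2$ and let $G$ be the group of
upper unitriangular $3\times3$ matrices over $\bF_4$. It has exactly two
maximal elementary abelian subgroups. They are normal of rank four and meet in
the center $Z$, of rank two. Let $V$ be the image of $V_Z(k)$. It has
codimension two in both components of $\VG$, and $U$ is disconnected. By
Proposition \ref{prop:local}, $A_V$ is a product of two local rings.
\end{exm}

\begin{exm}
For an elementary abelian group of rank at least three and a finite set of
points, the radical has square zero \cite{C1,C2}. For general $V$, every
degree of nilpotence occurs. In Theorem \ref{thm:product}, take
$H_i=(\bZ/p)^2$ and $K=\bZ/p$. Then $V$ is a union of $t$ linear subspaces of
codimension two in $\bP^{2t}$. The negative part of each
$\widehat{\HHH}^*(H_i,k)$ is an ideal with square zero \cite{BC2}. So $A_V$ is
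local, its maximal ideal $\fn$ is spanned by the tensors with a factor of
negative degree, and $\fn^{t+1}=0$. If $0\neq\gamma_i\in
\widehat{\HHH}^{-2}(H_i,k)$ and $0\neq x\in\HHH^2(K,k)$, then
$\prod_i(\gamma_ix)=\gamma_1\otimes\dots\otimes\gamma_t\otimes x^t\neq0$.
Hence $\fn^t\neq0$.
\end{exm}

\begin{rem}
For finite group schemes, Proposition \ref{prop:fiso} and Corollary
\ref{cor:schemes} are valid, but codimension two does not force infinite
generation. Let $p\geq5$ and $G=(\alpha_p)^3\rtimes\mu_p$, with $\mu_p$ acting
by scalars. The cohomology of $(\alpha_p)^3$ is
$\Lambda(u_1,u_2,u_3)\otimes k[x_1,x_2,x_3]$. The $u_i$ share one nonzero
weight for $\mu_p$, while the $x_i$, of degree two, have weight zero. Taking
invariants gives $\hgs=k[x_1,x_2,x_3]$. Let $V$ be the point $V(x_1,x_2)$ of
$\VG=\bP^2$. By Theorem \ref{thm:flat}, $A_V^*$ is the sum of $\hgs$ and an
ideal concentrated in odd degrees. Therefore $A_V=k$. We do not have a
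criterion for $A_V$ to be Noetherian that covers all finite group schemes.
\end{rem}

\end{document}
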